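\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cs}{{$C^*$-algebra}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\su}{\mathsf u}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Purely infinite crossed products by locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the second countable locally compact groups that admit a free minimal amenable action on a compact metrizable space whose crossed product is a Kirchberg algebra in the UCT class. They are the exact groups that are non-amenable or non-unimodular. For discrete groups this is a theorem of R\o rdam and Sierakowski.

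It has been conjectured that a simple nuclear crossed product of a compact space by a non-amenable discrete group is always purely infinite. We show that this fails for locally compact groups. There is a minimal, topologically free, amenable action of a non-amenable unimodular totally disconnected group whose crossed product is simple and nuclear, and is neither stably finite nor purely infinite.
\end{abstract}

\maketitle

\section{Introduction}

When a non-amenable group acts amenably on a compact space, there is no invariant probability measure, and one expects the crossed product to be as infinite as possible. Boundary actions gave the first large families of examples, \cite{AD97,LS}. R\o rdam and Sierakowski, \cite[Theorem 6.11]{RS}, then showed that no geometry is needed: a countable discrete group has a free minimal amenable action on the Cantor set whose crossed product is a Kirchberg algebra in the UCT class precisely when it is exact and non-amenable. Their construction was later adapted to control $K$-theory, \cite{ES}, to non-compact spaces, \cite{KMR}, and to spaces of positive dimension, \cite{Su}.

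More recent work asks whether pure infiniteness is automatic. Gardella, Geffen, Kranz and Naryshkin proved, for a large class of countable non-amenable groups, that every minimal, topologically free, amenable action on a compact metrizable space has a purely infinite crossed product. Their Conjecture D in \cite{GGKN} predicts the same for all countable non-amenable groups. Using a method of Glasner and Liu, \cite{GL}, Elek and Tim\'ar, \cite{ET}, have confirmed this for free actions on the Cantor set; see also \cite{LMW}. All these results concern discrete groups.

In this paper the group $G$ is any second countable locally compact group. We show that $G$ has a free minimal amenable action on a compact metrizable space $X$ such that $C(X)\rtimes G$ is a Kirchberg algebra in the UCT class \emph{if and only if $G$ is exact and is not both amenable and unimodular} (Theorem~\ref{thm:main}). If $G$ is totally disconnected, then $X$ can be taken to be the Cantor set, so the theorem contains \cite[Theorem 6.11]{RS}. It applies to $\mathrm{SL}_2(\R)$ and $\mathrm{SL}_2(\mathbb Q_p)$, and also to amenable groups such as the $ax+b$ group. The proof carries the separable approximation argument of \cite{RS} over to a net in $G$. It does not depend on \cite{ET}. With the help of \cite{ET} we show further that, for such groups, \emph{every} free minimal amenable action with a totally disconnected cross-section gives a Kirchberg algebra (Theorem~\ref{thm:automatic}).

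One would like to go further and conclude that, for these groups, $C(X)\rtimes G$ is purely infinite whenever it is simple and the action is amenable. Our second main result is that this is false. We construct a non-amenable, unimodular, totally disconnected group $G$ and a minimal, topologically free, amenable action on a compact metrizable space $X$ such that $C(X)\rtimes G$ is simple and nuclear, has no trace, and contains a non-zero finite projection (Theorem~\ref{thm:counter}).

The first simple \Cs{} with a finite and an infinite projection is due to R\o rdam, \cite{Ro}, and Keuppens and Mart\'inez, \cite{KM}, have found an \'etale groupoid model for it. We know of no earlier nuclear example that is the crossed product of a commutative \Cs{} by a group. We borrow the use of Euler classes from \cite{Vi,Ro}, and the idea of obtaining minimality by freezing coordinates from \cite{GK}. Our action is not free. We do not know whether a free one exists, see Remark~\ref{rem:open}.

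Section~\ref{sec:prelim} contains preliminaries, and the positive results are proved in Section~\ref{sec:exact}. The example is constructed in Section~\ref{sec:action} and analysed in Section~\ref{sec:finite}.

\section{Notations and two preliminary results}\label{sec:prelim}

Groups are second countable and locally compact, and actions are continuous. We write $\su_g$ for the canonical unitaries in the multiplier algebra of a crossed product. A \emph{Kirchberg algebra} is a simple, separable, nuclear, purely infinite \Cs, not necessarily unital. An action is \emph{topologically free} if the points with trivial stabilizer are dense.

An action of $G$ on a compact space $X$ is \emph{amenable} if there are weak$^*$ continuous maps $m_k\colon X\to\mathrm{Prob}(G)$ such that $\|g.m_k(x)-m_k(gx)\|\to0$ uniformly on compact subsets of $G\times X$. Amenability passes to any compact $G$-space that maps equivariantly into $X$. For an amenable action on a compact metrizable space, the full and the reduced crossed products agree, are nuclear, \cite[Chapter 6]{ADR}, and satisfy the UCT, \cite{Tu}.

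The group $G$ is exact if and only if it acts amenably on some compact Hausdorff space, see \cite[Theorem 7.2]{AD} and \cite[Theorem A]{BCL}. That space can be taken to be metrizable, since the maps $m_k$ factor through the spectrum of a separable invariant subalgebra.

A closed subset $Z$ of a compact $G$-space $X$ is called a \emph{cross-section} if $GZ=X$ and, for some relatively compact open neighbourhood $U$ of $e$, the map $(u,z)\mapsto uz$ is a homeomorphism from $U\times Z$ onto an open subset of $X$. Let
$$\cG_Z=\{(g,z)\in G\times Z : gz\in Z\}$$
be the reduction of the transformation groupoid to $Z$.

\begin{lemma}\label{lm:section}
Let $G$ act freely and minimally on a compact metrizable space $X$ with a totally disconnected cross-section $Z$. Then $\cG_Z$ is a minimal principal ample groupoid, which is amenable if the action is, and $C(X)\rtimes_rG$ is Morita equivalent to the simple \Cs{} $C^*_r(\cG_Z)$.

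These algebras are purely infinite if, for each non-empty clopen set $O\subseteq Z$, there are continuous maps $c_1,c_2\colon Z\to G$ such that the maps $z\mapsto c_j(z)z$ are injections of $Z$ into $O$ with disjoint ranges.
\end{lemma}

\begin{proof}
Let $(g_0,z_0)\in\cG_Z$. For $z\in Z$ near $z_0$ we have $g_0z\in u(z)Z$ for a unique $u(z)\in U$, which depends continuously on $z$. Near $(g_0,z_0)$ the set $\cG_Z$ is the graph of $z\mapsto u(z)^{-1}g_0$. Hence $\cG_Z$ is \'etale.

The map $G\times Z\to X$ is open and surjective. So $\cG_Z$ is minimal, and it is equivalent to the transformation groupoid by \cite[Example 2.7]{MRW}. Equivalence preserves amenability, \cite[Theorem 2.2.17]{ADR}, and gives a Morita equivalence of reduced algebras, \cite{SW}. The groupoid is principal because the action is free, so $C^*_r(\cG_Z)$ is simple.

The graphs of $c_1$ and $c_2$ are compact open bisections. They define two isometries with orthogonal ranges below $1_O$, so $1_O$ is infinite. The reduced algebra of a minimal principal ample groupoid is purely infinite when all the projections $1_O$ are infinite, \cite[Theorem 4.1]{BCS}.
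\end{proof}

The next lemma is a form of the known fact that a group is amenable as a coarse space exactly when it is amenable and unimodular, see \cite{Te} and \cite[Section 4.F]{CH}.

\begin{lemma}\label{lm:expansion}
Suppose that $G$ is not both amenable and unimodular. Let $U_1$ be a compact neighbourhood of $e$ and let $C_0\subseteq G$ be compact. There is a compact set $C\subseteq G$ such that $|E\cap CA|\ge2|A|$ whenever $C_0E=G$ and $A\subseteq G$ is a finite set for which the sets $U_1a$, $a\in A$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\nu$ be a right Haar measure, and fix $\kappa>2\nu(C_0)/\nu(U_1)$. There is a compact set $C_1$ with $\nu(C_1F)\ge\kappa\nu(F)$ for all compact $F$. Indeed, if $G$ is not unimodular, then a suitable one-point set will do. Otherwise $G$ is non-amenable, so F\o lner's criterion gives a compact set that expands every $F$ by a fixed factor larger than $1$, and we take a power of that set.

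Put $C=C_0^{-1}C_1U_1$. Then $C_1U_1A\subseteq C_0(E\cap CA)$. If $E\cap CA$ is finite, this gives $\kappa\,\nu(U_1)|A|\le\nu(C_0)|E\cap CA|$.
\end{proof}

\section{Crossed products with exact locally compact groups}\label{sec:exact}

Fix a symmetric, relatively compact, open neighbourhood $U$ of $e$ in $G$. Let $D\subseteq G$ be maximal with the property that the sets $Us$, $s\in D$, are pairwise disjoint. Then $G=U^2D$, and $\sup_{g\in G}|D\cap Cg|<\infty$ for each compact set $C$.

Let $\cU$ be the \Cs{} of bounded functions on $G$ on which left translation is norm-continuous. For $h\in C_0(U,\ell^\infty(D))$ define $\tilde h$ by $\tilde h(us)=h(u)(s)$ on $UD$, and by $\tilde h=0$ elsewhere. Then $\tilde h\in\cU$, as one sees by approximating $h$ by compactly supported functions.

Let $\cA\subseteq\cU$ be a separable unital $G$-invariant sub-\Cs, and let $\cB\subseteq\ell^\infty(D)$ be a separable unital sub-\Cs{} generated by projections. We call the pair $(\cA,\cB)$ \emph{adapted} if $a|_D\in\cB$ for all $a\in\cA$, and $\tilde h\in\cA$ for all $h\in C_0(U,\cB)$. Restriction then maps $\cA$ onto $\cB$, so $Z=\widehat\cB$ is a closed totally disconnected subset of $Y=\widehat\cA$. We view elements of $G$ as points of $Y$ by evaluation. Then $G$ is dense in $Y$ and $D$ is dense in $Z$.

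The following is a metrizable version of the local description of $\widehat\cU$ in \cite{Pym}.

\begin{lemma}\label{lm:adapted}
If $(\cA,\cB)$ is adapted, then $Z$ is a cross-section of $Y$, with neighbourhood $U$. An element of $G$ lies in the open set $UZ$ only if it belongs to $UD$.
\end{lemma}

\begin{proof}
The functions $\tilde h$, $h\in C_0(U,\cB)$, form a copy $J$ of $C_0(U\times Z)$ in $\cA$. For $a\in\cA$, the product $a\tilde h$ corresponds to the function $u\mapsto(u^{-1}.a)|_D\,h(u)$. So $J$ is an ideal, and its character $(u,z)$ extends to $a\mapsto a(uz)$. Hence $U\times Z\to Y$ is a homeomorphism onto the open set where $J$ does not vanish. This also gives the last claim. The compact set $\overline U^2Z$ contains $G$, so it equals $Y$.
\end{proof}

Call $E\subseteq D$ \emph{cobounded} if $C_0E=G$ for some compact set $C_0$. Call $E$ \emph{$\cB$-paradoxical} if $1_E\in\cB$ and there are injections $\varphi_1,\varphi_2\colon D\to E$ with disjoint ranges that have the following properties. The functions $1_{\varphi_j(D)}$ belong to $\cB$. The maps $c_1,c_2,d\colon D\to G$ given by
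$$c_j(s)=\varphi_j(s)s^{-1},\qquad d(\varphi_j(s))=c_j(s)^{-1},\qquad d=e\ \text{ elsewhere},$$
have relatively compact ranges, and their compositions with functions in $C_0(G)$ belong to $\cB$.

\begin{proposition}\label{prop:separable}
Suppose that $G$ is not both amenable and unimodular. Every separable subset of $\cU$ is contained in $\cA$ for some adapted pair $(\cA,\cB)$ such that:
\begin{enumerate}
\item For each compact $C\subseteq G$, the set $D$ has a finite partition into sets $E$ such that $1_E\in\cB$ and $ts^{-1}\notin C$ for all distinct $s,t\in E$.
\item Every cobounded set $E$ with $1_E\in\cB$ is $\cB$-paradoxical.
\end{enumerate}
\end{proposition}

\begin{proof}
The graph on $D$ that joins distinct $s,t$ when $ts^{-1}\in C\cup C^{-1}$ has bounded degree, so it has a finite colouring. As $G$ is $\sigma$-compact, countably many projections suffice for (i).

If $E$ is cobounded, then Lemma~\ref{lm:expansion} and Hall's marriage theorem give injections $\varphi_1,\varphi_2\colon D\to E$ with disjoint ranges and with $\varphi_j(s)\in Cs$ for a compact set $C$. Hence $E$ is $\cB$-paradoxical as soon as $\cB$ contains a certain separable set.

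Every separable subset of $\ell^\infty(D)$ lies in a \Cs{} generated by countably many projections, and a separable abelian \Cs{} has only countably many projections. We can therefore choose increasing sequences of separable unital algebras $\cA_k\subseteq\cU$ and $\cB_k\subseteq\ell^\infty(D)$ as follows. Each $\cA_k$ is $G$-invariant and each $\cB_k$ is generated by projections. The algebra $\cA_1$ contains the given set, and $\cB_1$ satisfies (i). The algebra $\cA_{k+1}$ contains $\tilde h$ for all $h\in C_0(U,\cB_k)$. The algebra $\cB_{k+1}$ contains $\cA_k|_D$, and every cobounded $E$ with $1_E\in\cB_k$ is $\cB_{k+1}$-paradoxical.

Let $\cA$ and $\cB$ be the closures of the unions. This pair is adapted, and (ii) holds because each projection in $\cB$ belongs to some $\cB_k$.
\end{proof}

Exactness is not needed for the next result.

\begin{proposition}\label{prop:extension}
Suppose that $G$ is not both amenable and unimodular, and let $Y_0$ be a non-empty compact metrizable $G$-space. There is a free minimal compact metrizable $G$-space $X$, with a totally disconnected cross-section and an equivariant map $X\to Y_0$, such that $C(X)\rtimes_rG$ is simple and purely infinite.
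\end{proposition}

\begin{proof}
Fix $y_0\in Y_0$ and apply Proposition~\ref{prop:separable} to the functions $g\mapsto f(gy_0)$, $f\in C(Y_0)$. Then $Y=\widehat\cA$ maps equivariantly to $Y_0$.

We first show that the action on $Y$ is free, by the argument of Veech's theorem, \cite{Ve,Pym}. Since $GZ=Y$, it suffices to consider $z\in Z$ and $g\in G$ with $gz=z$. Apply (i) to $C=\overline Ug$, and choose a member $E$ of the partition and a sequence $s_k\in E$ with $s_k\to z$. Then $gs_k\to z$. By Lemma~\ref{lm:adapted} we eventually have $gs_k=u_kt_k$ in $G$, where $u_k\in U$, $t_k\in D$, $u_k\to e$ and $t_k\to z$. For large $k$ we have $t_k\in E$ and $t_ks_k^{-1}=u_k^{-1}g\in C$. Thus $t_k=s_k$ and $g=u_k$, whence $g=e$.

Let $X\subseteq Y$ be a minimal closed invariant set. Then $Z\cap X$ is a cross-section of $X$. Let $O$ be a non-empty clopen subset of $Z\cap X$, and choose a clopen set $O_0\subseteq Z$ with $O_0\cap X=O$. The set $GO_0$ is open and contains $X$. So the compact set $Z\setminus GO_0$ lies in a clopen subset $O_1$ of $Z$ that misses $X$. Put $O'=O_0\cup O_1$. Then $O'\cap X=O$ and $GO'=Y$.

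Finitely many translates of $UO'$ cover $Y$. By Lemma~\ref{lm:adapted}, the set $E$ of elements of $D$ that lie in $O'$ is therefore cobounded, and hence $\cB$-paradoxical. The corresponding maps $c_1,c_2,d$ extend continuously to $Z$. By density of $D$, the map $\overline\varphi_j(z)=c_j(z)z$ takes $Z$ into the closure of $\varphi_j(D)$, and it satisfies $d(\overline\varphi_j(z))\overline\varphi_j(z)=z$. The two closures are disjoint subsets of $O'$. Hence $\overline\varphi_1$ and $\overline\varphi_2$ restrict to injections of $Z\cap X$ into $O$ with disjoint ranges, and Lemma~\ref{lm:section} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a second countable locally compact group. The following are equivalent:
\begin{enumerate}
\item There is a free, minimal, amenable action of $G$ on a compact metrizable space $X$ such that $C(X)\rtimes G$ is a Kirchberg algebra in the UCT class.
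\item $G$ is exact, and $G$ is non-amenable or non-unimodular.
\end{enumerate}
If \emph{(ii)} holds and $G$ is totally disconnected, then $X$ can be taken to be the Cantor set.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The group acts amenably on a compact space, so it is exact. If $G$ is amenable, then $X$ carries an invariant probability measure $\mu$. If $G$ is also unimodular, then the dual weight $a\mapsto\int_Xa(e)\,d\mu$ is a non-zero, densely defined, lower semi-continuous trace on the crossed product. A Kirchberg algebra has no such trace.

(ii) $\Rightarrow$ (i). Apply Proposition~\ref{prop:extension} to an amenable compact metrizable $G$-space $Y_0$. The action on $X$ is then amenable, so the crossed product is nuclear and satisfies the UCT.

The space $X$ is locally a product of an open subset of $G$ and a totally disconnected space. So $X$ is totally disconnected if $G$ is. An isolated point would make $X$ finite by minimality, and then $G$ would be finite by freeness, contrary to (ii).
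\end{proof}

Elek and Tim\'ar, \cite[Theorem 1]{ET}, prove that a second countable, Hausdorff, minimal, principal, amenable, ample groupoid with Cantor unit space and with no invariant probability measure is purely infinite. Its \Cs{} is then a Kirchberg algebra in the UCT class. This has the following consequence, which is not used elsewhere in the paper.

\begin{theorem}\label{thm:automatic}
Suppose that $G$ is not both amenable and unimodular, and that $G$ acts freely, minimally and amenably on a compact metrizable space $X$ with a totally disconnected cross-section. Then $C(X)\rtimes G$ is a Kirchberg algebra in the UCT class. Such a cross-section always exists if $G$ and $X$ are totally disconnected.
\end{theorem}

\begin{proof}
Let $Z$ be the cross-section, let $U_1$ be a compact neighbourhood of $e$ inside the associated open neighbourhood, and let $C_0$ be compact with $C_0Z=X$. For $z\in Z$ put $E_z=\{g:gz\in Z\}$. Then $C_0E_z=G$, and the sets $U_1g$, $g\in E_z$, are pairwise disjoint. By Lemma~\ref{lm:expansion} and freeness there is a compact set $C$ such that
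\begin{equation}\label{eq:expand}
|Z\cap CA|\ge2|A|
\end{equation}
for every finite subset $A$ of a $\cG_Z$-orbit. In particular $Z$ is infinite, and so it is a Cantor set by minimality. The numbers $|Z\cap Cz|$ are bounded by some $b\ge1$.

If $\cG_Z$ had an invariant probability measure, then its orbit relation would be hyperfinite almost everywhere, \cite{CFW}. Some class $A$ of a finite subrelation would then have fewer than $|A|/b$ points $z$ with $Z\cap Cz\not\subseteq A$. This contradicts \eqref{eq:expand}. Now use Lemma~\ref{lm:section} and the theorem quoted above.

Finally, let $G$ and $X$ be totally disconnected and let $K\subseteq G$ be a compact open subgroup. Then $X/K$ is totally disconnected, so the open map $X\to X/K$ has a continuous section by Michael's selection theorem, \cite{Mi}. Its range $Z$ is a cross-section, because $K\times Z\to X$ is a homeomorphism.
\end{proof}

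\section{A minimal action built on a free product}\label{sec:action}

We now construct the example, and the notation of Section~\ref{sec:exact} is released. The group will be $G=N\rtimes\Gamma$, where $N$ is abelian and $\Gamma$ is a free product of finite groups. The space will consist of families of unit vectors, on which $N$ acts by changing signs according to certain characters. We need enough characters to make the crossed product simple, and few enough for a Borsuk--Ulam argument to apply.

Let $\Gamma=H_1*H_2*\cdots$, where the non-trivial finite groups $H_m$ are specified below. We identify elements of $\Gamma$ with reduced words and write $v\le h$ if $v$ is a prefix of $h$. A word $v\ne e$ has \emph{type} $m(v)=m$ if its last letter is in $H_m$. Its \emph{parent} $v^-$ is obtained by deleting that letter. Words with the same parent and the same type are \emph{siblings}.

A \emph{cell} is a coset $vH_m$. A \emph{flag} of type $m$ is a pair $(v,m)$, and it belongs to the cell $vH_m$. For $v\ne e$ put
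$$\inn(v)=(v^-,m(v)),\qquad\out(v)=(v,m(v)).$$
Let $\Omega$ be the set of finite and infinite reduced words, with the natural action of $\Gamma$. The flag $(v,m)$ \emph{faces} $\omega\in\Omega$ if $v^{-1}\omega$ does not begin with a letter of $H_m$. The following facts are immediate.
\begin{itemize}
\item[(F1)] Each cell has exactly one flag that faces $\omega$. For each $v$, at most one flag $(v,m)$ does not face $\omega$.
\item[(F2)] The flags that face $e$ are the flags $\inn(v)$, and the other flags are the flags $\out(v)$. The flag $\out(v)$ faces $h$ if and only if $v\le h$, and in that case $\inn(v)$ does not face $h$.
\item[(F3)] Suppose that $(v,m)$ does not face $\omega$, and that $s\ne e$ does not begin with a letter of $H_m$. Then $v.\inn(s)$ faces $\omega$ and $v.\out(s)$ does not.
\end{itemize}
Give $\Omega$ the weakest topology in which, for each flag, the set of words that it faces is clopen. Then $\Omega$ is compact and metrizable, and $\Gamma$ is dense in it. It is the closure of $\Gamma$ in the compactified Bass--Serre tree, cf.\ \cite[Section 5.2]{BO}.

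Put $S_1=\{e\}$. Let $S_m$ be the union of $\{e\}$ and the sets $sS_{m(s)}$, where $s\ne e$ runs through the words of length at most $m$ in $H_1,\dots,H_{m-1}$. The sets $S_m$ are finite, and they increase to $\Gamma$. By induction, $S_m$ involves only $H_1,\dots,H_{m-1}$, is closed under taking prefixes and siblings, and satisfies
\begin{equation}\label{eq:nested}
sS_{m(s)}\subseteq S_m\qquad(s\in S_m\setminus\{e\}).
\end{equation}
The \emph{flags of $S_m$} are the flags of the cells contained in $S_m$, that is, the flags $\inn(s)$ and $\out(s)$ with $s\in S_m\setminus\{e\}$.

We choose the groups $H_m$ recursively, together with integers $\delta_m<\rho_m$. A flag $f$ of type $m$ has \emph{coordinates} $(f,i)$, $0\le i\le\rho_m$, and those with $i\le\delta_m$ are called \emph{marked}. Suppose that the choices have been made for all types less than $m$.

Let $J_m$ consist of all coordinates of the flags $\inn(s)$ and the unmarked coordinates of the flags $\out(s)$, for $s\in S_m\setminus\{e\}$. Put $\delta_m=|J_m|$ and write $J_m=\{b_{m,1},\dots,b_{m,\delta_m}\}$. Put
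$$\Delta_m=(\delta_m+1)+\sum_{s\in S_m\setminus\{e\}}(\delta_{m(s)}+1),$$
and choose $\rho_m$ larger than $\Delta_m$ and than all earlier $\rho_j$. Let $L_m$ be the set of $\F_2$-valued functions supported on the coordinates of $(e,m)$ and the unmarked coordinates of the flags $\out(s)$, $s\in S_m\setminus\{e\}$. Let $H_m$ be cyclic of order $|L_m|+1$, and fix a bijection $\psi_m\colon H_m\setminus\{e\}\to L_m$. Finally put
$$F_m=S_m\Big(\{e\}\cup\bigcup_{j<m}H_jS_j\Big)^{\Delta_m}\subseteq\Gamma,\qquad d_m=4\cdot2^{\Delta_m}|F_m|.$$

For $h\in\Gamma$ let $V_h$ be the compact group of $\F_2$-valued functions on the set of all coordinates that are supported on flags facing $h$. Let $W$ be the sum of $V_e$ and the finitely supported functions, topologized so that $V_e$ is open. Only finitely many flags face one of $e,h$ but not the other. So each $V_h$ is a compact open subgroup of $W$, and $\Gamma$ acts on $W$ by translation.

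The dual group $N=\widehat W$ consists of the $\F_2$-valued functions that are non-zero at only finitely many coordinates of flags facing $e$. We write $\langle n,\xi\rangle\in\{\pm1\}$ for the pairing. Put
$$G=N\rtimes\Gamma,\qquad K=V_e^\perp\subseteq N.$$
The group $G$ is second countable, locally compact and totally disconnected. It is non-amenable because $\Gamma$ is, and it is unimodular because it is generated by elements of finite order. Every compact subset of $N$ lies in a compact open subgroup of $N$.

We next define the characters. Let $E_m\subseteq V_e$ be the group of functions supported on the flags $\inn(s)$ for which $s\notin S_m$ and $s$ does not begin with a letter of $H_m$. Let $Z$ be the compact $\Gamma$-space of pairs $\zeta=(\omega,t)$, where $\omega\in\Omega$ and where $t$ assigns a \emph{tail} $t_{f,i}\in vE_m$ to each marked coordinate $(f,i)$, $f=(v,m)$. Let $Z_f$ be the clopen set where $f$ does not face $\omega$.

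Write $\varepsilon_b$ for the indicator function of a coordinate $b$. For $\zeta\in Z_f$, let $(g,m)$ be the flag of $vH_m$ that faces $\omega$, and put
\begin{align*}
\lambda_{f,0}(\zeta)&=\varepsilon_{(f,0)}+\big[g.\psi_m(g^{-1}v)\big]_\omega+t_{f,0},\\
\lambda_{f,i}(\zeta)&=\varepsilon_{(f,i)}+v.\varepsilon_{b_{m,i}}+t_{f,i}\qquad(1\le i\le\delta_m).
\end{align*}
Here $[\,\cdot\,]_\omega$ deletes the values on all flags that face $\omega$, except $(g,m)$. The maps $\lambda_{f,i}\colon Z_f\to W$ are continuous, and the family is $\Gamma$-equivariant. By (F3) they have the following property.
\begin{itemize}
\item[(F4)] Among the marked coordinates of flags that do not face $\omega$, the function $\lambda_{f,i}(\zeta)$ is non-zero exactly at $(f,i)$.
\end{itemize}

Let $Y$ be the compact metrizable space of pairs $(\zeta,z)$, where $\zeta\in Z$ and where $z$ assigns a vector $z_{f,i}\in\R^{d_m+1}$ to each marked coordinate of a flag $f$ of type $m$. We require $z_{f,i}$ to be a unit vector if $\zeta\in Z_f$, and to be zero otherwise. The group $\Gamma$ acts on $Y$ by translation. An element $n\in N$ fixes $\zeta$ and multiplies each non-zero $z_{f,i}$ by $\langle n,\lambda_{f,i}(\zeta)\rangle$. This defines an action of $G$.

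\begin{lemma}\label{lm:amenable}
The action of $G$ on $Y$ is amenable.
\end{lemma}

\begin{proof}
Average the point masses at the prefixes of $\omega$ of lengths $0,\dots,k$, repeating $\omega$ itself if it is too short. This gives Borel maps $\Omega\to\mathrm{Prob}(\Gamma)$ that are asymptotically equivariant, uniformly in $\omega$. So $\Gamma$ acts amenably on $\Omega$ by \cite[Proposition 5.2.1]{BO}.

Let $C\subseteq N$ be compact, let $R\subseteq\Gamma$ be finite, and let $\epsilon>0$. Choose a continuous map $\mu\colon\Omega\to\mathrm{Prob}(\Gamma)$, with supports in a fixed finite set $F$, such that $\|r.\mu_\omega-\mu_{r\omega}\|<\epsilon$ for $r\in R$. Choose a compact open subgroup $M\subseteq N$ that contains $\gamma^{-1}C\gamma$ for all $\gamma\in RF$. To a point of $Y$ over $\omega$ assign the measure $\sum_\gamma\mu_\omega(\gamma)\,\gamma.\nu_M$, where $\nu_M$ is the Haar probability measure of $M$. This map is equivariant within $\epsilon$ on $CR$.
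\end{proof}

It remains to choose a minimal subset of $Y$. Call a word $u\ne e$ \emph{frozen} if $u\in vS_{m(v)}\setminus\{v\}$ for some $v\ne e$, and call it an \emph{entry} otherwise. The siblings of an entry are entries. By \eqref{eq:nested}, the \emph{blocks} $vS_{m(v)}$, where $v$ is an entry, partition $\Gamma\setminus\{e\}$.

From now on we abbreviate the marked coordinate $(\out(w),i)$ to $(w,i)$. We attach to each word $h$ a finite set $Q(h)$ of pairs $(w,i)$ with $w\le h$. Put $Q(e)=\emptyset$. If $u$ is frozen, then $Q(u)$ is the union of $Q(u^-)$ and the pairs $(u,i)$. If $u$ is an entry of type $m$, choose a set $R_u\subseteq Q(u^-)$ with $\min\{|Q(u^-)|,\rho_m\}$ elements and an injection $\iota_u\colon R_u\to\{1,\dots,\rho_m\}$, making the same choices for siblings. Let $Q(u)$ be the union of $Q(u^-)\setminus R_u$ and the pairs $(u,i)$.

We now define a point $\zeta^0=(e,t^0)$ of $Z$. Put $t^0_{f,i}=0$ if $f$ faces $e$. The tails $t^0_{w,i}$ vanish on the flags $\out(u)$. Their values on the flags $\inn(u)$ are defined by recursion on the length of $u$.
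\begin{itemize}
\item[(a)] Let $u$ be an entry. If $(w,i)\in R_u$, then on $\inn(u)$ the tail $t^0_{w,i}$ is the indicator function of the coordinate with number $\iota_u(w,i)$. All other tails vanish on $\inn(u)$.
\item[(b)] Let $u=vs$, where $v$ is an entry and $s\in S_{m(v)}\setminus\{e\}$. For $s'\in S_{m(v)}\setminus\{e\}$, the tail $t^0_{vs',i}$ agrees with $v.t^0_{s',i}$ on $\inn(u)$. All other tails vanish on $\inn(u)$.
\end{itemize}
By induction, $t^0_{w,i}$ can be non-zero on $\inn(u)$ only if $w\le u$ and $u\notin wS_{m(w)}$. So $t^0_{w,i}\in wE_{m(w)}$, as required.

Let $\Theta$ be the product of the projective spaces $\R P^{d_{m(v)}}$ over all pairs $(v,i)$ in which $v$ is an entry. Fix a sequence $(\tau_m)$ in $\Theta$ that accumulates at every point. For $\tau\in\Theta$ define lines $\theta^\tau(w,i)$ by recursion on the length of $w$:
$$\theta^\tau(v,i)=\tau(v,i),\qquad\theta^\tau(vs,i)=\theta^{\tau_{m(v)}}(s,i),$$
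where $v$ is an entry and $s\in S_{m(v)}\setminus\{e\}$. Let $T_\tau$ be the set of points $(\zeta^0,z)\in Y$ with $z_{w,i}\in\theta^\tau(w,i)$ for all $(w,i)$, and put $T=\bigcup_\tau T_\tau$. Thus $T$ is a product, with a full sphere for each $(w,i)$ in which $w$ is an entry, and a pair of antipodal points for each $(w,i)$ in which $w$ is frozen.

The compact group $\Sigma=\prod_{(w,i)}\{\pm1\}$ acts on $T$ by changing signs, and its orbits are the sets $T_\tau$. The group $N$ acts on $T$ through a homomorphism $\kappa\colon N\to\Sigma$. By (F4), $\kappa(\varepsilon_{(w,i)})$ changes only the sign at $(w,i)$, so $\kappa$ has dense range. Put
$$X=\overline{\Gamma T}\subseteq Y.$$
This set is $G$-invariant.

\begin{lemma}\label{lm:minimal}
The action of $G$ on $X$ is minimal.
\end{lemma}

\begin{proof}
Let $P_m$ be the closed set of points $(\omega,t,z)\in Y$ such that the following hold for all flags $f$ of $S_m$: the flag $f$ faces $\omega$ if and only if it faces $e$; each $t_{f,i}$ agrees with $t^0_{f,i}$ on the flags of $S_m$; and $z_{f,i}\in\theta^{\tau_m}(s,i)$ if $f=\out(s)$.

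We claim that $v^{-1}T\subseteq P_m$ for every word $v$ of type $m$. If $v$ is an entry, this follows from (F3), (b) and the definition of $\theta^\tau$. Otherwise $v=us$, where $u$ is an entry of some type $k$ and $s\in S_k$ has type $m$. Then $u^{-1}T\subseteq P_k$. Whether $s^{-1}y\in P_m$ depends only on the data of $y$ on the flags of $sS_m\subseteq S_k$. There a point of $P_k$ agrees, up to signs, with the points of $T_{\tau_k}$. Since $s$ is shorter than $v$, the claim follows by induction.

Fix $c\in H_m\setminus\{e\}$. For each $\gamma\in\Gamma$, one of the words $\gamma^{-1}$ and $\gamma^{-1}c$ has type $m$. Hence $X\subseteq P_m\cup cP_m$, and every orbit in $X$ meets $P_m$.

Let $x\in X$ and $\tau\in\Theta$. Choose $m_k\to\infty$ with $\tau_{m_k}\to\tau$, and choose points in $Gx\cap P_{m_k}$. Every accumulation point of this sequence lies in $T_\tau$. Since $\kappa$ has dense range, $\overline{Gx}$ contains $T_\tau$. Thus $\overline{Gx}$ contains $T$, and so it equals $X$.
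\end{proof}

\begin{lemma}\label{lm:topfree}
The action of $G$ on $X$ is topologically free.
\end{lemma}

\begin{proof}
By minimality it suffices to find one point with trivial stabilizer. Choose recursively $m_1<m_2<\cdots$ and $c_k\in H_{m_k}\setminus\{e\}$ such that $S_k\subseteq g_kS_{m_k}$, where $g_k=c_1\cdots c_{k-1}$. Put $\omega=c_1c_2\cdots$. The image of $X$ in $\Omega$ is closed and contains $\Gamma$, so there is a point $x=(\zeta,z)\in X$ over $\omega$.

The letters of $\omega$ have distinct types, so only the identity of $\Gamma$ fixes $\omega$. Hence an element of $G$ that fixes $x$ is some $n\in N$, and $\langle n,\lambda_{f,i}(\zeta)\rangle=1$ for all $i$ and all flags $f$ that do not face $\omega$.

The flag $f_k=(g_k,m_k)$ does not face $\omega$. It faces $e$, and it is not a flag of $S_k$. The flags supporting the tails $t_{f_k,i}$ face $g_k$ and are not flags of $g_kS_{m_k}$. That set contains $S_k$ and all cells between $e$ and $g_k$, so these flags also face $e$ and are not flags of $S_k$. For large $k$, the function $n$ vanishes on all flags with these two properties. The equations for $\lambda_{f_k,i}$, $i\ge1$, then say that $n$ vanishes on $g_kJ_{m_k}$.

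By (F3), the union of these sets over all large $k$ contains every coordinate except the marked coordinates of flags that do not face $\omega$. By (F4), $n$ vanishes at those as well.
\end{proof}

\section{A finite and an infinite projection}\label{sec:finite}

Put $B=C(X)\rtimes G=(C(X)\rtimes N)\rtimes\Gamma$. For a compact open subgroup $M\subseteq N$ let $p_M\in B$ be the average of the unitaries $\su_n$, $n\in M$.

Since $N$ acts trivially on $Z$, the algebras $C(Z)$ and $C^*(N)=C_0(W)$ commute in the multiplier algebra of $B$. They give a non-degenerate $\Gamma$-equivariant $^*$-homomorphism $j\colon C_0(Z\times W)\to B$, and $p_M=j(1_{Z\times M^\perp})$.

For a marked coordinate $(f,i)$, let $\sigma_{f,i}$ be the involution of $Z_f\times W$ given by $(\zeta,\xi)\mapsto(\zeta,\xi+\lambda_{f,i}(\zeta))$. Let $z^0,\dots,z^d\in C(X)$ be the components of $z_{f,i}$. Over $Z_f$ we have $z^k\su_n=\langle n,\lambda_{f,i}\rangle\su_nz^k$ and $\sum_k(z^k)^2=1$. Integrating over $N$ gives
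\begin{equation}\label{eq:shift}
j(a\circ\sigma_{f,i})=\sum_kz^kj(a)z^k,\qquad a\in C_0(Z_f\times W).
\end{equation}

\begin{lemma}\label{lm:full}
The projection $p_M$ is full in $B$ for every compact open subgroup $M$ of $N$.
\end{lemma}

\begin{proof}
Let $I$ be a proper ideal in $B$, and let $\mathcal S\subseteq Z\times W$ be the hull of $j^{-1}(I)$. It is non-empty and $\Gamma$-invariant. By \eqref{eq:shift}, if $(\zeta,\xi)\in\mathcal S$ and $\zeta\in Z_f$, then $(\zeta,\xi+\lambda_{f,i}(\zeta))\in\mathcal S$. We must show that $\mathcal S$ meets $Z\times M^\perp$.

Take $(\zeta,\xi)\in\mathcal S$, with $\zeta=(\omega,t)$. Given $g\in\Gamma$, call a coordinate \emph{exceptional} if $\xi$ is non-zero there and its flag does not face $g$. There are only finitely many such coordinates. Let $g=\omega$ if $\omega$ is finite, and let $g$ be a sufficiently long prefix of $\omega$ otherwise. Then, in each cell that has an exceptional coordinate, the flag facing $g$ also faces $\omega$. In particular, the flag of an exceptional coordinate does not face $\omega$.

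For each exceptional marked coordinate $(f,i)$, add $\lambda_{f,i}(\zeta)$ to $\xi$. By (F3), the flags that face $\omega$ and on which $\lambda_{f,i}(\zeta)$ is non-zero also face $g$. By (F4) we may therefore assume that every exceptional coordinate is unmarked and belongs to a flag that does not face $\omega$.

Choose $m$ so large that $(g,m)$ faces $\omega$, that all exceptional coordinates belong to flags of $gS_m$, and that every element of $V_e$ vanishing on the flags of $S_m$ lies in $M^\perp$. There is $c\in H_m\setminus\{e\}$ such that $g.\psi_m(c)$ is the restriction of $\xi$ to the exceptional coordinates and the coordinates of $(g,m)$. Put $v=gc$ and $f=(v,m)$. Then $\zeta\in Z_f$, and $\xi'=\xi+\lambda_{f,0}(\zeta)$ belongs to $V_v$.

Add to $\xi'$ the elements $\lambda_{f,i}(\zeta)$, $i\ge1$, for which $\xi'$ is non-zero at $v.b_{m,i}$. The result $\xi''$ lies in $V_v$ and vanishes on the flags of $vS_m$. Thus $(v^{-1}\zeta,v^{-1}\xi'')\in\mathcal S\cap(Z\times M^\perp)$.
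\end{proof}

\begin{proposition}\label{prop:simple}
The \Cs{} $B$ is simple.
\end{proposition}

\begin{proof}
Let $I$ be a non-zero ideal. The projections $p_L$ form an approximate unit as $L$ shrinks, so some $p_LIp_L$ contains a non-zero positive element $a$. The action is amenable and $L$ is open in $G$, so there is a faithful conditional expectation $E\colon B\to C(X)\rtimes L$. We have $E(a)=\varphi p_L$ for an $L$-invariant function $\varphi\ge0$, and we may assume that $\|\varphi\|=1$.

Choose a point $x$ with trivial stabilizer and $\varphi(x)>1/2$. Choose $a_0$ in $p_LC_c(G,C(X))p_L$ with $\|a-a_0\|<1/4$, and let $C\subseteq G$ be its support. The compact sets $Lx$ and $(C\setminus L)Lx$ are disjoint. So there is an $L$-invariant $h\in C(X)$ with $0\le h\le1$, $h(x)=1$, and $h\,(g.h)=0$ for all $g\in C\setminus L$. Then $ha_0h=hE(a_0)h$, whence $\|hah-h^2\varphi p_L\|<1/2$. It follows that $\varphi_0p_L\in I$, where $\varphi_0=(h^2\varphi-1/2)_+\ne0$.

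By minimality there are $g_1,\dots,g_r\in G$ such that $\sum_kg_k.\varphi_0$ is invertible. Let $M$ be a compact open subgroup of $N$ that contains all the groups $g_kLg_k^{-1}$. Then $(g_k.\varphi_0)p_M\in I$ for each $k$, so $p_M\in I$. Lemma~\ref{lm:full} gives $I=B$.
\end{proof}

\begin{lemma}\label{lm:traceless}
There is no non-zero, densely defined, lower semi-continuous trace on $B$.
\end{lemma}

\begin{proof}
Such a trace is finite on projections. Composing it with $j$ gives a finitely additive function $\nu$ on the compact open subsets of $Z\times W$. It is $\Gamma$-invariant, and by \eqref{eq:shift} it is invariant under each $\sigma_{f,i}$.

Let $O_m\subseteq Z$ be the set where $(e,m)$ faces $\omega$. For each $c\in H_m\setminus\{e\}$ such that $\psi_m(c)$ is supported on $(e,m)$, let $A_c$ be the set of $(\zeta,\xi)\in O_m\times V_e$ such that $\xi$ agrees with $\psi_m(c)$ on $(e,m)$. These sets partition $O_m\times V_e$.

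The map $\sigma_{(c,m),0}$ takes $A_c$ into $O_m\times V_c$. Translation by $c^{-1}$ takes this set into the part of $Z\times V_e$ where $\omega$ begins with the letter $c^{-1}$. For distinct letters these parts are disjoint. By (F1), each point of $Z$ lies in at least two of $O_1,O_2,O_3$. Hence
$$2\nu(Z\times V_e)\le\sum_{m=1}^3\nu(O_m\times V_e)\le\nu(Z\times V_e).$$
So the trace vanishes on the full projection $p_K$, and it is zero.
\end{proof}

Write $\lambda_{w,i}$ for $\lambda_{w,i}(\zeta^0)$, and let $\Lambda\subseteq W$ be the span of these elements. They are linearly independent by (F4), so we may identify $\Lambda$ with the dual group of $\Sigma$. Let $\chi\in V_e$ be the indicator function of the set of coordinates $(f,0)$ with $f$ facing $e$, and put
$$\Lambda_h=\{\lambda\in\Lambda:\chi+\lambda\in V_h\},\qquad h\in\Gamma.$$
Call an entry $u$ \emph{fresh} if $R_u=Q(u^-)$. Words of length one are fresh, so every $h\ne e$ has a fresh prefix.

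\begin{lemma}\label{lm:count}
We have $\Lambda_e=\{0\}$. Let $h\ne e$, let $v$ be the longest fresh prefix of $h$, and put $m=m(v)$. Then:
\begin{enumerate}
\item $h\in vF_m$ and $|\Lambda_h|\le2^{\Delta_m}$.
\item If $\lambda\in\Lambda_h$ and $u$ is an entry, then the coefficient of $\lambda_{u,0}$ in $\lambda$ is $1$ if $u\le h$, and it is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\sum a_{w,i}\lambda_{w,i}$ belong to $\Lambda_h$. By (F2), $\chi+\lambda$ vanishes on $\out(w)$ unless $w\le h$. So (F4) gives $a_{w,i}=0$ unless $w\le h$. In particular $\Lambda_e=\{0\}$.

Let $u=u^-c$ be an entry with $u\le h$. Then $\chi+\lambda$ vanishes on $\inn(u)$. We list the terms of $\lambda$ that can be non-zero on this flag. The middle term of $\lambda_{w,i}$, $i\ge1$, is supported on a flag of $wS_{m(w)}$, and $\inn(u)$ is not such a flag because $u$ is an entry. Among the flags facing $e$, the middle term of $\lambda_{w,0}$ involves only $\inn(w)$. So the only contributions come from $a_{u,0}\,u^-.\psi_{m(u)}(c)$ and from the tails in (a).

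These tails vanish at the coordinate with number $0$, where $\chi$ is $1$. Hence $a_{u,0}=1$, which proves (ii). For $(w,i)\in R_u$, the equation at the coordinate with number $\iota_u(w,i)$ now determines $a_{w,i}$, independently of $\lambda$. Every pair $(w,i)$ with $w\le h$ lies in $Q(h)$ or in $R_u$ for some entry $u\le h$. Therefore $|\Lambda_h|\le2^{|Q(h)|}$.

Since $v$ is fresh, $|Q|\le\Delta_m$ on the block of $v$. Let $u$ be an entry of type $k$ that is not fresh. Then $|Q(u^-)|>\rho_k$, and on the block of $u$ we have
$$|Q|\le|Q(u^-)|-\rho_k+\Delta_k<|Q(u^-)|.$$
It follows that $|Q(h)|\le\Delta_m$, and that at most $\Delta_m$ entries $u\ne v$ satisfy $v\le u\le h$. The type $k$ of each of them satisfies $\rho_k<\Delta_m<\rho_m$, so $k<m$. Hence $h\in vF_m$.
\end{proof}

\begin{proposition}\label{prop:finite}
The projection $p_K$ is finite.
\end{proposition}

\begin{proof}
For $x\in T$ define a representation $\pi_x$ of $C(X)\rtimes N$ on $L^2(\Sigma)$ by
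$$(\pi_x(\varphi)\eta)(q)=\varphi(qx)\eta(q),\qquad(\pi_x(\su_n)\eta)(q)=\langle n,\chi\rangle\,\eta(\kappa(n)q).$$
The characters $\lambda\in\Lambda$ form an orthonormal basis, and $\pi_x(\su_n)\lambda=\langle n,\chi+\lambda\rangle\lambda$. Let $(e_h)$ be the standard basis of $\ell^2(\Gamma)$. Induce $\pi_x$ to a representation $\Pi_x$ of $B$ on $\ell^2(\Gamma)\otimes L^2(\Sigma)$ by
$$\Pi_x(a)(e_h\otimes\eta)=e_h\otimes\pi_x(h.a)\eta,\qquad\Pi_x(\su_\gamma)(e_h\otimes\eta)=e_{h\gamma^{-1}}\otimes\eta,$$
for $a\in C(X)\rtimes N$ and $\gamma\in\Gamma$.

The range of $\Pi_x(p_K)$ has the orthonormal basis $e_h\otimes\lambda$, where $h\in\Gamma$ and $\lambda\in\Lambda_h$. The only basis vector with $h=e$ is $\eta_0=e_e\otimes1$. The matrix coefficients of $\Pi_x(b)$ are continuous in $x$ for each $b\in B$. Translation by $q\in\Sigma$ on $L^2(\Sigma)$ conjugates $\Pi_x$ to $\Pi_{qx}$ and fixes $\eta_0$.

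Suppose that $p_K$ is infinite. As $B$ is simple, $p_K$ is then properly infinite, \cite{Cu}. Choose isometries $s_1,s_2\in p_KBp_K$ with orthogonal ranges, and put
$$\varphi_{k,h,\lambda}(x)=\big\langle\Pi_x(s_k)\eta_0,\,e_h\otimes\lambda\big\rangle\qquad(k=1,2,\ h\ne e,\ \lambda\in\Lambda_h).$$
These functions are continuous on $T$ and satisfy $\varphi_{k,h,\lambda}(qx)=\lambda(q)\varphi_{k,h,\lambda}(x)$. They have no common zero, because the orthonormal vectors $\Pi_x(s_1)\eta_0$ and $\Pi_x(s_2)\eta_0$ cannot both be multiples of $\eta_0$. By compactness, a finite subfamily has no common zero.

Let $\mathcal V$ be the set of fresh prefixes of the words $h$ that occur in this subfamily. Vary the vectors $z_{v,0}$, $v\in\mathcal V$, and keep all other vectors fixed. This gives a subset $\prod_{v\in\mathcal V}S^{d_{m(v)}}$ of $T$, invariant under $\{\pm1\}^{\mathcal V}$. The quotient is $P=\prod_{v\in\mathcal V}\R P^{d_{m(v)}}$, and
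$$H^*(P;\F_2)=\F_2[x_v:v\in\mathcal V]\big/\big(x_v^{d_{m(v)}+1}:v\in\mathcal V\big).$$

The real and imaginary parts of $\varphi_{k,h,\lambda}$ are sections of a real line bundle over $P$. By Lemma~\ref{lm:count}(ii), its first Stiefel--Whitney class is
$$y_v=\sum_{u\in\mathcal V,\ u\le v}x_u,$$
where $v$ is the longest fresh prefix of $h$. By Lemma~\ref{lm:count}(i), the number $n_v$ of sections belonging to a given $v$ of type $m$ is at most $4\cdot2^{\Delta_m}|F_m|=d_m$.

Together the sections form a nowhere vanishing section of a vector bundle whose top Stiefel--Whitney class is $\prod_vy_v^{n_v}$. So this class is zero. Order the monomials lexicographically, with the variables of longer words first. The leading monomial of $\prod_vy_v^{n_v}$ is then $\prod_vx_v^{n_v}$. Since $n_v\le d_{m(v)}$ for all $v$, the class is non-zero. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:counter}
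There is a second countable, totally disconnected, locally compact group $G$, which is exact, unimodular and non-amenable, and a minimal, topologically free, amenable action of $G$ on a compact metrizable space $X$ with the following properties. The crossed product $C(X)\rtimes G$ is simple, separable, nuclear and in the UCT class. It contains a non-zero finite projection $p$ such that $p\oplus\cdots\oplus p$ is infinite for sufficiently many summands. In particular, it is neither stably finite nor purely infinite.
\end{theorem}

\begin{proof}
Take $G$ and $X$ from Section~\ref{sec:action}, and put $p=p_K$. The action has the stated properties by Lemmas~\ref{lm:amenable}, \ref{lm:minimal} and \ref{lm:topfree}. Hence $G$ is exact, and $B$ is nuclear and satisfies the UCT. The algebra $B$ is simple by Proposition~\ref{prop:simple}, and $p$ is finite by Proposition~\ref{prop:finite}.

A unital, exact, stably finite \Cs{} has a tracial state, \cite{BH,Ha}. A tracial state on the full corner $pBp$ would extend to a densely defined lower semi-continuous trace on $B$, which is excluded by Lemma~\ref{lm:traceless}. So $pBp$ is not stably finite.
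\end{proof}

\begin{remark}\label{rem:open}
The action in Theorem~\ref{thm:counter} is not free. Indeed, by (F4), any function on the unmarked coordinates of the flags $\out(w)$ extends to an element of $K$ that fixes $T$ pointwise. By Theorem~\ref{thm:automatic}, there can be no free example with a totally disconnected cross-section. We have not been able to decide whether every \emph{free} minimal amenable action of a non-amenable or non-unimodular locally compact group on an arbitrary compact metrizable space has a purely infinite crossed product.
\end{remark}

\end{document}
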